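\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Ex}[Def]{Example}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\im}{\operatorname{Im}}

\title{Hyperbolic embeddings from one half of a real curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kummer and Shaw that every complete
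linear system of large enough degree embeds a real curve of dividing type as a
hyperbolic curve. By Abel's theorem the line bundle has a complex section whose
zeros all lie in one half of the curve. By the maximum principle the real and
imaginary parts of this section define a separating morphism. The theorems of
Ahlfors and Scheiderer, on which the original proof rests, are not used. We also
give a direct computation of the separating and hyperbolic semigroups of
$M$-curves.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ is a smooth, projective, geometrically irreducible curve of genus
$g$ over $\R$, and $X_1,\dots,X_r$ are the connected components of $X(\R)$.
Morphisms, divisors, line bundles and sections are defined over $\R$, unless we
call them \emph{complex}, in which case they belong to the complexification
$X_\C$. We write $\sL(D)$ for the line bundle of a divisor $D$ and $\ell(D)$ for
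the dimension of its space of sections, and we put $\N=\{1,2,\dots\}$.

The curve is \emph{of dividing type} if $X(\C)\smallsetminus X(\R)$ is
disconnected. This set then consists of two connected open halves $X_+$ and
$X_-$, which complex conjugation exchanges. A morphism $f\colon X\to\pp^1$ is
\emph{separating} if $f^{-1}(\pp^1(\R))=X(\R)$. Ahlfors \cite{Ahl} proved that
every curve of dividing type has such a morphism, and Gabard \cite{Gab} gave a
proof by Abel's theorem with a better bound on the degree. The corresponding
notion for embedded curves is due to Shamovich and Vinnikov \cite{SV}.

\begin{Def}
An embedded curve $X\subset\pp^n$ is \emph{hyperbolic} if the projection from some
real linear subspace of codimension two, disjoint from $X(\C)$, is a separating
morphism $X\to\pp^1$.
\end{Def}

Every divisor of degree greater than $2g$ is very ample
\cite[Corollary IV.3.2]{Har}. Our main purpose is to give a simple proof of the
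following result of Kummer and Shaw.

\begin{Thm}[{\cite[Theorem 1.3]{KS}}]\label{thm:main}
For every curve $X$ of dividing type there is an integer $k>2g$ such that the
embedding $X\to\pp(\Gamma(X,\sL(D))^\vee)$ is hyperbolic for all divisors $D$ with
$\deg D\geq k$.
\end{Thm}

The proof in \cite{KS} starts from Ahlfors' theorem and uses a semigroup property
to obtain a separating morphism with a non-special fibre $D_0$. A theorem of
Scheiderer \cite{Sch} replaces $D-D_0$ by a sum of distinct real points outside
$D_0$. These points are then added to $D_0$ one at a time, by perturbing sections
whose zeros interlace on $X(\R)$. Later work has produced further criteria for a
sum of real points to be a fibre of a separating morphism \cite{Ore,Mag,MO}, but
we know of no other proof of Theorem~\ref{thm:main} in the literature.

We place no points on $X(\R)$ at all. It suffices to move $D$, by a \emph{complex}
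linear equivalence, to an effective divisor in $X_+$ (Lemma~\ref{lem:half}). In
large degree this is possible simply because $X_+$ is open
(Lemma~\ref{lem:open}). The two lemmas need only the maximum principle, Abel's
theorem and the inverse function theorem.

The ideas behind both lemmas are known. For $X=\pp^1$, Lemma~\ref{lem:half} is one
direction of the Hermite--Biehler theorem \cite[\S 6.3]{RS}. In general it is, in
essence, the criterion used by Gabard \cite{Gab}, who obtains separating morphisms
from effective divisors in $X_+$ that are linearly equivalent to their conjugates.
Lemma~\ref{lem:open} is a standard compactness argument, of the kind that
Scheiderer \cite{Sch} applies to the real points of the Jacobian. What we add is
the observation that this argument, run in the complex Jacobian, yields a divisor
as in Gabard's criterion in \emph{every} real class of large degree.

As in \cite{KS}, one deduces a positive answer to a question of
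Fiedler-Le~Touz\'e \cite{FLT} on totally real pencils. The symbol $\mathcal V$
stands for the set of common zeros in $\pp^2(\C)$.

\begin{Thm}[{\cite[Theorem 1.6]{KS}}]\label{thm:pencils}
Let $X\subset\pp^2$ be of dividing type. In every sufficiently large degree there
are forms $F,G\in\R[x,y,z]$ with $\mathcal V(F,G)\cap X(\C)=\emptyset$ and
$\mathcal V(\lambda F+\mu G)\cap X(\C)\subset X(\R)$ for all
$(\lambda:\mu)\in\pp^1(\R)$.
\end{Thm}

A separating morphism $f$ has no real ramification point. Indeed, near such a
point it would read $z\mapsto\pm z^e$ with $e\geq2$ in real coordinates, and so
take real values at non-real points. Hence $f$ restricts to coverings
$X_i\to\pp^1(\R)$, whose degrees form a vector $d(f)\in\N^r$. For $d\in\N^r$ we
write $|d|=d_1+\dots+d_r$.

\begin{Def}[\cite{KS}]
The \emph{separating semigroup} $\Sep(X)$ consists of the vectors $d(f)$ of all
separating morphisms $f$. The \emph{hyperbolic semigroup} $\Hyp(X)$ consists of
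the vectors $d(f)$ of those which are linear projections of some embedding of $X$
from a centre disjoint from the curve. Equivalently, $f^*\cO_{\pp^1}(1)$ is
required to be very ample.
\end{Def}

The other principal result of \cite{KS} concerns \emph{$M$-curves}, that is,
curves with $r=g+1$. These are always of dividing type.

\begin{Thm}[{\cite[Theorem 1.7]{KS}}]\label{thm:mcurves}
If $X$ is an $M$-curve, then $\Sep(X)=\N^{g+1}$ and
\[
\Hyp(X)=\{d\in\N^{g+1} : |d|\geq\min(2g+1,\,g+3)\}.
\]
Thus $\Hyp(X)$ equals $\N$ for $g=0$, equals $\N^2\smallsetminus\{(1,1)\}$ for
$g=1$, and is given by $|d|\geq g+3$ for $g>1$.
\end{Thm}

Theorems~\ref{thm:main} and~\ref{thm:pencils} are proved in
Sections~\ref{sec:sections} and~\ref{sec:general}. Section~\ref{sec:M} is
independent of these. It proves Theorem~\ref{thm:mcurves} without the interlacing
sections and linking numbers used in \cite{KS}.

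\section{Separating morphisms and complex sections}\label{sec:sections}

Let $X$ be of dividing type and let $\sL$ be a line bundle on $X$. Since
$\Gamma(X_\C,\sL_\C)=\Gamma(X,\sL)\otimes_\R\C$, each complex section has the form
$s=s_0+is_1$ with $s_0,s_1\in\Gamma(X,\sL)$. The zeros of $\bar s=s_0-is_1$ are
the conjugates of the zeros of $s$.

\begin{Lem}\label{lem:half}
Suppose that $\deg\sL>0$ and that all zeros of $s=s_0+is_1$ lie in $X_+$. Then
$s_0$ and $s_1$ have no common zero on $X(\C)$, and the morphism
$f=(s_0:s_1)\colon X\to\pp^1$ is separating.
\end{Lem}

\begin{proof}
The zeros of $\bar s$ lie in $X_-$. So $s$ and $\bar s$ have no common zero, and
neither do $s_0$ and $s_1$. The meromorphic function
\[
h=\frac{s}{\bar s}=\frac{s_0+is_1}{s_0-is_1}
\]
has degree $\deg\sL>0$, so it is not constant. It is the composition of $f$ with a
M\"obius transformation carrying $\pp^1(\R)$ onto the unit circle. We must
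therefore show that $|h|=1$ exactly on $X(\R)$.

On $X(\R)$ we have $|h|=1$ because $f$ is real. As $h$ has no pole on the compact
set $X_+\cup X(\R)$, the maximum principle gives $|h|<1$ on $X_+$. In the same way
$|1/h|<1$ on $X_-$.
\end{proof}

\begin{Rem}\label{rem:converse}
Every separating morphism $(s_0:s_1)$ arises in this way, up to the sign of $s_1$.
Indeed, $\im(s_0/s_1)$ has one sign on $X_+$ and the opposite sign on $X_-$, so
the points where $s_0/s_1=-i$ all lie in the same half.
\end{Rem}

\section{The general case}\label{sec:general}

In this section we produce the sections required by Lemma~\ref{lem:half}. Let
$\omega_1,\dots,\omega_g$ be a basis of the holomorphic differentials on $X(\C)$.
Their periods form a lattice $\Lambda\subset\C^g$ of rank $2g$, and
\[
\alpha\Bigl(\sum_j(Q_j-P_j)\Bigr)
=\sum_j\int_{P_j}^{Q_j}(\omega_1,\dots,\omega_g)
\]
defines a homomorphism $\alpha$ from the complex divisors of degree zero to the
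torus $J=\C^g/\Lambda$. Abel's theorem states that the kernel of $\alpha$ is the
group of principal divisors, see \cite[\S\S 20--21]{For}. The real structure plays
no role in the next lemma.

\begin{Lem}\label{lem:open}
Let $U\subset X(\C)$ be non-empty and open in the Euclidean topology. There is an
integer $k$ such that every complex divisor of degree at least $k$ is linearly
equivalent to an effective complex divisor supported in $U$.
\end{Lem}

\begin{proof}
This is clear for $g=0$, so let $g\geq1$. No non-zero holomorphic differential
vanishes on all of $U$. We can thus choose $P_1,\dots,P_g\in U$ successively so
that each point lowers by one the dimension of the space of differentials
vanishing at the points chosen so far. In local coordinates the matrix
$(\omega_i(P_j))$ is then invertible. It is the derivative at $(P_1,\dots,P_g)$ of
\[
\Phi\colon U^g\to J,\qquad
(Q_1,\dots,Q_g)\mapsto\alpha\Bigl(\sum_{j=1}^g(Q_j-P_j)\Bigr).
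\]
By the inverse function theorem, $\Phi(U^g)$ contains the image in $J$ of a ball
$B\subset\C^g$ around $0$. Choose $m\in\N$ so large that the dilated ball $mB$
contains a fundamental parallelepiped of $\Lambda$. Then $m\Phi\colon U^g\to J$ is
surjective.

Put $k=mg$ and let $D$ be a complex divisor of degree $n\geq k$. By surjectivity
there are $Q_1,\dots,Q_g\in U$ with
\[
\alpha\bigl(D-m(P_1+\dots+P_g)-(n-k)P_1\bigr)=m\,\Phi(Q_1,\dots,Q_g).
\]
Abel's theorem now gives $D\sim m(Q_1+\dots+Q_g)+(n-k)P_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $k$ from Lemma~\ref{lem:open} for $U=X_+$, and enlarge it so that $k>2g$. If
$\deg D\geq k$, then $\sL(D)$ has a complex section $s_0+is_1$ with all its zeros
in $X_+$. View $s_0$ and $s_1$ as real linear forms on
$\pp(\Gamma(X,\sL(D))^\vee)$. By Lemma~\ref{lem:half}, the subspace
$\{s_0=s_1=0\}$ misses $X(\C)$ and the projection $(s_0:s_1)$ from it is
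separating. This projection is not constant, so the subspace has codimension two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencils}]
For all large $t$, the preceding proof gives sections $s_0,s_1$ of $\cO_X(t)$
without common zeros such that $(s_0:s_1)$ is separating. Since
$H^1(\pp^2,\cO_{\pp^2}(t-\deg X))=0$, they are the restrictions of real forms
$F,G$ of degree $t$. The zeros of $\lambda F+\mu G$ on $X(\C)$ make up the fibre
over the real point $(-\mu:\lambda)$, so they are real.
\end{proof}

\begin{Rem}
The argument reproves the existence of a separating morphism, although not the
degree bounds of \cite{Ahl,Gab}. Moreover, the fibres of $(s_0:s_1)$ over
$\pp^1(\R)$ are pairwise disjoint sums of distinct real points, all linearly
equivalent to $D$. So for curves of dividing type we also recover the form of
Scheiderer's theorem that is an input to \cite{KS}.
\end{Rem}

\begin{Rem}
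Kummer and Shaw ask for the least possible $k$ in Theorem~\ref{thm:main}. By
Remark~\ref{rem:converse} nothing is lost in passing to divisors in $X_+$, but we
do not claim that the value given by Lemma~\ref{lem:open} is optimal. Its
dependence on more than the topology of $X$ is unavoidable. Indeed, for each
topological type with $0<r<g$, Baldi, Kummer and Plaumann \cite{BKP} show that the
degree from which on all divisors are equivalent to sums of real points is
unbounded as the curve varies. By the previous remark, $k$ is at least this
degree.
\end{Rem}

\begin{Ex}
Let $X(\C)=\C/(\Z+i\tau\Z)$ with $\tau>0$ and the usual conjugation, and let $X_+$
be the image of the strip $0<\im z<\tau/2$. Sums of $n$ points of this strip fill
the strip $0<\im z<n\tau/2$, which maps onto the torus as soon as $n\geq3$. So
Theorem~\ref{thm:main} holds for this curve with $k=3$.
\end{Ex}

\section{$M$-curves}\label{sec:M}

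Now let $X$ be an $M$-curve. For $d\in\N^{g+1}$, a \emph{divisor of type $d$} is a
sum of distinct real points of which exactly $d_i$ lie on $X_i$ for each $i$. We
regard morphisms to $\pp^1$ as rational functions. The pole divisor of a
separating function $f$ has type $d(f)$.

In the next proposition, the argument for $d=(1,\dots,1)$ is classical, compare
\cite[Proposition 4.1]{Gab}, and the value of $\ell(D)$ is known from work of
Huisman \cite{Hui}.

\begin{Prop}\label{prop:M}
Every divisor $D$ of type $d\in\N^{g+1}$ is the pole divisor of a separating
function, and $\ell(D)=|d|-g+1$.
\end{Prop}

\begin{proof}
First let $d=(1,\dots,1)$. By Riemann--Roch $\ell(D)\geq2$. Let $f$ be any
non-constant real function with $(f)+D\geq0$. Exactly $\deg f$ of the circles
$X_i$ contain a pole of $f$. On each of them the pole is unique and simple, so $f$
takes there every value in $\pp^1(\R)$. These circles therefore contain all of
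$f^{-1}(\pp^1(\R))$, and in particular all of $X(\R)$. Hence $f$ is separating and
its pole divisor is $D$. As $f$ was arbitrary, $\ell(D-P)=1$ for a point $P$ of
$D$, and so $\ell(D)=2$.

For general $d$, choose divisors $D_1,\dots,D_t\leq D$ of type $(1,\dots,1)$ which
together contain every point of $D$. Then
$\ell(D)\leq\ell(D_1)+\deg(D-D_1)=|d|-g+1$, and Riemann--Roch gives equality. Let
$f_j$ be a separating function with pole divisor $D_j$. Its imaginary part has no
zero on the connected set $X_+$, so after a change of sign it is positive on $X_+$
and negative on $X_-$. The same then holds for $f=\sum_j c_jf_j$ with any $c_j>0$,
so $f$ is separating. For general $c_j$ no pole cancels, and the pole divisor of
$f$ is $D$.
\end{proof}

It remains to decide which types contain a very ample divisor. As in \cite{KS},
existence comes from Halphen's dimension count \cite[Proposition IV.6.1]{Har},
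which we include.

\begin{Lem}\label{lem:ample}
There is a very ample divisor of type $d\in\N^{g+1}$ if and only if
$|d|\geq\min(2g+1,\,g+3)$.
\end{Lem}

\begin{proof}
Put $n=|d|$. All divisors of degree $n>2g$ are very ample, so assume
$g+1\leq n\leq 2g$. By Proposition~\ref{prop:M}, a very ample divisor of type $d$
embeds $X$ in $\pp^{n-g}$. For $n=g+1$ this is impossible, because then $g\geq1$.
For $n=g+2$ it is impossible as well, because then $g\geq2$ and a smooth plane
curve of degree $g+2$ has genus $g(g+1)/2>g$.

Let $n\geq g+3$. A divisor $D$ of degree $n$ is very ample if $D-P-Q$ is
non-special for all $P,Q\in X(\C)$, by Riemann--Roch and
\cite[Proposition IV.3.1]{Har}. If this condition fails, then
\[
D\sim K+P+Q-R_1-\dots-R_{2g-n}
\]
for a canonical divisor $K$ and some points $P,Q,R_j\in X(\C)$. The classes of
this form make up a closed subvariety $Z\subset\Pic^n(X_\C)$ of dimension at most
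$2g-n+2<g$. The sum map $X_\C^n\to\Pic^n(X_\C)$ is surjective since $n\geq g$. So
the tuples which map to $Z$ or have a repeated entry form a proper Zariski closed
subset of $X_\C^n$. The set $X_1^{d_1}\times\dots\times X_{g+1}^{d_{g+1}}$ is a
product of infinite sets, hence Zariski dense in $X_\C^n$. It thus contains a
tuple of distinct points whose sum is very ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mcurves}]
By Proposition~\ref{prop:M}, the divisors of type $d$ are precisely the pole
divisors of the separating functions $f$ with $d(f)=d$. Hence every
$d\in\N^{g+1}$ lies in $\Sep(X)$, and it lies in $\Hyp(X)$ exactly when some
divisor of type $d$ is very ample. Lemma~\ref{lem:ample} completes the proof.
\end{proof}

\end{document}
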